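\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Mc}{\mathcal M_{n,d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the structural theorem for eigenvectors of random regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the adjacency matrix of a uniformly chosen $d$-regular digraph on $n$ vertices, where $C\le d\le\exp(c\sqrt{\ln n})$. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef proved that, with high probability, a vector which is almost annihilated by most rows of $M-z\,\Id$ is either very steep or gradual with many levels. We give a short proof of their theorem. It replaces their decomposition of $\C^n$, their nets and their small ball estimators by one weighted entropy inequality, which follows from Markov's inequality. The proof works for $d$ up to a small power of $n$, treats all shifts and all sets of rows at once, and improves the bound on level sets of eigenvectors from $Cn\ln^2d/\ln n$ to $Cn\ln d/\ln n$.
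\end{abstract}

\noindent{\small{\bf AMS 2020 Classification:} primary: 60B20, 05C80; secondary: 15B52, 60C05.}

\tableofcontents

\section{Introduction}

Let $\Mc$ be the set of $n\times n$ zero-one matrices whose row and column sums all equal $d$, and let $M$ be a uniformly random element of $\Mc$. Equivalently, $M$ is the adjacency matrix of a random $d$-regular digraph, loops being permitted. For $K\subset[n]=\{1,\dots,n\}$ and $z\in\C$, the matrix $(M-z\,\Id)^K$ consists of the rows of $M-z\,\Id$ indexed by $K$. This paper concerns the vectors which that matrix sends close to zero.

Information about such vectors is the usual first step in bounding small singular values. Level sets of null vectors of $M$ were studied by Cook \cite{Cook} and in \cite{LLTTY-adj}, and the shifted matrix was considered in \cite{LLTTY-ssv}. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} then obtained a description which improves with $n$ even when $d$ is constant. They used it to prove the circular law for degrees tending to infinity arbitrarily slowly \cite{LLTTY-circ}. Our purpose is to give a short proof of this description.

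We write $x_1^*\ge\dots\ge x_n^*$ for the moduli of the coordinates of $x\in\C^n$ in non-increasing order.

\begin{theor}[Structural theorem]\label{t:main}
The following holds for some universal constants $c,c',C>0$. Suppose that $n\ge C$, $C\le d\le\exp(c\sqrt{\ln n})$, $|z|\le\sqrt d\,\ln d$, $d^{-1/2}\le a\le1$, and that $K\subset[n]$ satisfies $|K^c|\le n/d^3$. Put
$$
\rho=\max\Big(n^{-c},\exp\Big(-\Big(\frac n{1+|K^c|}\Big)^{\frac{c\ln\ln d}{\ln d}}\Big)\Big),\qquad
\delta=\frac{C\ln d}{\ln(1/\rho)},\qquad q=\max(a|K^c|,1).
$$
With probability at least $1-1/n$, each unit vector $x\in\C^n$ with
$\|(M-z\,\Id)^Kx\|_2\le|K^c|^3n^{-6}$ is of one of two kinds.
\begin{itemize}
\item (Gradual with many levels) We have $x_i^*\le(n/i)^3x_q^*$ for $i\le q$,
$$
x_i^*\le d^3(n/i)^6x^*_{\lfloor c'n\rfloor}\qquad\text{for }q\le i\le\lfloor c'n\rfloor,
$$
and
$$
\big|\{i\le n:\,|x_i-\lambda|\le\rho\,x^*_{\lfloor c'n\rfloor}\}\big|\le\delta n\qquad\text{for every }\lambda\in\C.
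$$
\item (Very steep) There is $i\le q$ with $x_i^*>0.9(n/i)^3x_q^*$.
\end{itemize}
\end{theor}

If $q$ is not an integer, it may be rounded in either direction. This is \cite[Theorem~1.1]{LLTTY}, strengthened by having $\ln d$ instead of $\ln^2d$ in $\delta$. We deduce it from Theorem~\ref{t:general}, which also contains the general version given at the end of \cite{LLTTY}. The event in Theorem~\ref{t:general} does not depend on $z$, so it applies directly to eigenvectors.

\begin{cor}[Delocalization of eigenvectors]\label{c:eig}
Let $C\le d\le n^{1/300}$, where $C$ is a large universal constant. With probability at least $1-n^{-5}$, every eigenvector $x$ of $M$ with eigenvalue of modulus at most $d/2$ satisfies $x_i^*\le d^3(n/i)^3x^*_{\lfloor n/400\rfloor}$ for all $i$, and no disc of radius $n^{-1/100}x^*_{\lfloor n/400\rfloor}$ contains more than $Cn\ln d/\ln n$ of its coordinates.
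\end{cor}

By the spectral gap estimate quoted in \cite[Section~2]{LLTTY}, with high probability the restriction on the eigenvalue excludes only constant vectors. That estimate plays no part in our proofs.

As far as we know, the only earlier proof of the structural theorem is the original one. It splits each lattice approximation of $x$ into spread and regular ``$\ell$-parts,'' conditions on the row sums of $M$ over these parts, and compares several estimators of the resulting small ball probabilities. Steep vectors need further nets and a second conditioning scheme.

The closest later work is by He and Huang \cite{HH}. In their proof of the oriented Kesten--McKay law they exclude, for fixed $d\ge2$ and a fixed shift, approximate null vectors with a level set of linear size. They pass to a limiting joint law of the $d+1$ coordinates in a row equation, and find a partition for which this law violates an entropy inequality of the configuration model. Their argument covers small degrees, which ours does not, but it is qualitative and does not give Theorem~\ref{t:main}. Entropy inequalities of this type were applied to almost eigenvectors of undirected regular graphs by Backhausz and Szegedy \cite{BS}. Counting null vectors by their empirical distribution is also the method of Huang \cite{Huang} and M\'esz\'aros \cite{Meszaros} over finite fields and groups. We use the same counting principle. The proof has three parts.

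\medskip
\noindent{\bf The entropy inequality.}
A lattice vector $y$ whose coordinates have empirical entropy $H$ has at most $e^{nH}$ rearrangements. Hence a non-negative product over the rows of $M$, if its mean is at most one, cannot be much larger than $e^{nH}$ for any of them. We apply this to products of row averages $\frac1d\sum_jM_{ij}f(y_j)$, where $f$ is an arbitrary weight (Proposition~\ref{p:entropy}). Using a test function in place of the joint entropy of a row is in the spirit of the Donsker--Varadhan formula. Its advantage here is that we count only distributions of single coordinates. We can therefore allow $n^c$ values, with $c$ independent of $d$.

\medskip
\noindent{\bf Steep and almost constant vectors.}
The largest $n/d^{3/2}$ coordinates are controlled by rows which meet exactly one large coordinate. This step, and the use of regularity against almost constant vectors, follow \cite{LLTTY-ssv,LLTTY}. Two applications of the entropy inequality with $f=1$ then take us from $n/d^{3/2}$ to $n/d^{2/3}$ and to $n/400$ coordinates. The intermediate sizes are those of \cite{LLTTY}.

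\medskip
\noindent{\bf Level sets.}
Cut $\C$ into squares of side $d^{-k}$, and let $e^{-h(j)}$ be the proportion of coordinates in the square containing $x_j$. A row equation nearly determines each of its terms from the others, and this permits a weight comparable to $e^h$ or somewhat larger. We read the resulting inequality in two ways. Bounding each row average below by a geometric mean shows that the mean of $h$ is at least $ck\ln d$. Bounding it below through its largest term shows, by expansion, that $h$ is rarely much smaller than this. So no square is heavily populated. These two effects correspond to the gains obtained in \cite{LLTTY}, at the same scales, from spread parts and from rows meeting levels of different sizes.

\medskip
Besides textbook facts on entropy, we use two external results, both stated in Section~\ref{s:prelim}: the Littlewood--Offord inequality in the plane and McKay's formula for $|\Mc|$. No result of \cite{LLTTY} or \cite{HH} is used.

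\section{Preliminaries}\label{s:prelim}

From now on $d$ exceeds a large universal constant and $d\le n^{1/300}$. Numerical inequalities valid for all large $d$ and $n$ are used without comment. We put
$$
N(i)=\{j:M_{ij}=1\},\qquad n_1=\lceil n/d^{3/2}\rceil\le 2n/d^{3/2}.
$$
Discs are closed, and $\Z^2\subset\C$ is the lattice of Gaussian integers. For $y\in\C^n$ define
$$
\mu_y=\frac1n\sum_{j=1}^n\delta_{y_j},\qquad
H(y)=\sum_a\mu_y(a)\ln\frac1{\mu_y(a)},\qquad
\tau_y(r)=\min_{\lambda\in\C}\frac{|\{j:|y_j-\lambda|>r\}|}n.
$$
Thus every disc of radius $r$ misses at least $\tau_y(r)n$ coordinates of $y$. The function $\tau_y$ is non-increasing, and altering $\eps n$ coordinates of $y$ changes it by at most $\eps$.

\subsection{Anti-concentration}

Katona \cite{Katona} and Kleitman \cite{Kleitman} proved the following. If $b_1,\dots,b_k\in\C$ have moduli greater than $r$, then $\pm b_1\pm\dots\pm b_k$, with independent uniform signs, falls in any given disc of radius $r$ with probability at most $2^{-k}\binom k{\lfloor k/2\rfloor}\le(1+k)^{-1/2}$. The classical reduction to random signs gives an inequality of Kolmogorov--Rogozin type. We need it without a constant factor in front.

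\begin{lemma}\label{l:LO}
Let $y\in\C^n$ and let $Y_1,\dots,Y_m$ be independent with law $\mu_y$. For all $w\in\C$ and $r>0$,
$$
\Prob\{|Y_1+\dots+Y_m-w|\le r\}\le\big(1+m\tau_y(2r)/2\big)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Take a maximal family of disjoint pairs $\{j,j'\}$ with $|y_j-y_{j'}|>2r$, and suppose that it covers $\theta n$ indices. The remaining coordinates lie in a disc of radius $2r$, so $\theta\ge\tau_y(2r)$. Sample each $Y_k$ by choosing a uniform index. Reveal this index if it is unpaired, and reveal only its pair otherwise. The sum is now a constant plus $X$ terms $\pm(y_j-y_{j'})/2$ with independent uniform signs, where $X$ is binomial with parameters $m,\theta$. The probability in question is therefore at most $\Exp(1+X)^{-1/2}$. Its square is at most
\[
\Exp\frac1{1+X}=\int_0^1(1-\theta t)^m\,dt\le\int_0^1\frac{dt}{(1+m\theta t/2)^2}=\frac1{1+m\theta/2}.\qedhere
\]
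\end{proof}

\subsection{Entropy and the configuration model}

We recall three standard facts \cite[Sections~2.6 and~11.1]{CT}. Let $\Lambda\subset\C$ be finite and $y\in\Lambda^n$. Gibbs' inequality states that
\begin{equation}\label{e:gibbs}
H(y)\le\sum_a\mu_y(a)\ln(1/\nu(a))\qquad\text{if }\nu\ge0\text{ and }\sum_a\nu(a)\le1.
\end{equation}
Since $e^{-nH(y)}=\prod_j\mu_y(y_j)$, the sum of $e^{-nH(y)}$ over all $y$ with a given $\mu_y$ is at most one. Hence
\begin{equation}\label{e:types}
\sum_{y\in\Lambda^n}e^{-nH(y)}\le(n+1)^{|\Lambda|}.
\end{equation}
The most likely empirical distribution of $nd$ independent samples from $\mu_y$ is $\mu_y$ itself, so
\begin{equation}\label{e:mode}
\Prob\{\text{these samples have empirical distribution }\mu_y\}\ge(nd+1)^{-|\Lambda|}.
\end{equation}

In the configuration model, $J=(J_{ik})$ is uniform among the $(nd)!/(d!)^n$ arrays of size $n\times d$ in which every $j\in[n]$ occurs exactly $d$ times. Call $J$ \emph{simple} if no row has a repeated entry. The rows of a simple array are the sets $N(i)$ of a matrix in $\Mc$, and each matrix arises from $(d!)^n$ arrays. Thus $J$, conditioned to be simple, produces $M$. McKay \cite{McKay} proved that for $d=o(n^{1/3})$,
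$$
|\Mc|=\frac{(nd)!}{(d!)^{2n}}\exp\Big(-\frac{(d-1)^2}2+O\Big(\frac{d^3}n\Big)\Big).
$$
In our range this gives
\begin{equation}\label{e:simple}
\Prob\{J\text{ is simple}\}\ge e^{-d^2}.
\end{equation}

\section{Edge counts in $d$-regular digraphs}

We need two expansion properties of a familiar kind (compare \cite{LLTTY-adj}). Both follow from union bounds.

\begin{lemma}\label{l:unique}
With probability at least $1-n^{-6}$, every $T\subset[n]$ with $|T|\le n_1$ satisfies
$$
\sum_{i:\,|N(i)\cap T|\ge2}|N(i)\cap T|\le d^{3/5}|T|.
$$
\end{lemma}

\begin{proof}
Let $E$ be a set of fewer than $n$ positions and let $(i,j)\notin E$. Suppose that $M$ has ones on $E$ and at $(i,j)$. At least $nd-n-2d^2\ge nd/2$ positions $(i',j')\notin E$ satisfy $M_{i'j'}=1$ and $M_{ij'}=M_{i'j}=0$. Exchanging zeros and ones in $\{i,i'\}\times\{j,j'\}$ gives a matrix in $\Mc$ with ones on $E$, and any such matrix is obtained at most $d^2$ times. So, given that $M$ has ones on $E$, the probability that $M_{ij}=1$ is at most $2d/n$. Consequently $m\le n$ prescribed entries all equal one with probability at most $(2d/n)^m$.

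Fix $T$ of size $t\ge1$, and suppose that the sum in the lemma equals $m>d^{3/5}t$. Note that $m\le dt\le n$. Some $\lfloor m/2\rfloor$ rows then contain at least $m$ ones in the columns $T$. This has probability at most
$$
\Big(\frac{2en}m\Big)^{m/2}\Big(\frac{et}2\Big)^m\Big(\frac{2d}n\Big)^m
\le\Big(\frac{41d^{7/5}t}n\Big)^{m/2}\le\Big(\frac tn\Big)^{m/40}\le\Big(\frac tn\Big)^{10t},
$$
where we used $t/n\le2d^{-3/2}$. Multiplying by $\binom nt\le(en/t)^t$ gives at most $(t/n)^{8t}\le n^{-8}$. Now sum over $m$ and $t$.
\end{proof}

\begin{lemma}\label{l:inside}
With probability at least $1-n^{-6}$, every $T\subset[n]$ with $\sqrt n\le|T|\le39n/40$ satisfies $|\{i:N(i)\subset T\}|\le|T|/2$.
\end{lemma}

\begin{proof}
Let $|T|=t$. The probability that $\lceil t/2\rceil$ given rows of $J$ have all their entries in $T$ is at most $(t/n)^{dt/2}$. There are at most $(en/t)^{2t}$ choices of $T$ and of these rows. Since $t/n\le39/40$ and $d$ is large, the product of the two bounds is at most $e^{-t}$. By \eqref{e:simple}, the assertion fails with probability at most $ne^{d^2-\sqrt n}\le n^{-6}$.
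\end{proof}

\section{An entropy inequality}

Let $\Lambda=\{a\in\Z^2:|a|\le n^{1/10}\}$, so that $|\Lambda|\le9n^{1/5}$. For $y\in\Lambda^n$ and $f:\Lambda\to[1,n]$ define the weighted small ball probability
$$
Z(y,f)=\sup_{w\in\C}\Exp\Big[f(Y_1)\,\one\{|Y_1+\dots+Y_d-w|\le5d\}\Big]>0,
$$
where $Y_1,\dots,Y_d$ are independent with law $\mu_y$.

\begin{prop}\label{p:entropy}
With probability at least $1-n^{-6}$, the following holds simultaneously for all $y\in\Lambda^n$, $f:\Lambda\to[1,n]$, $|z|\le d/2$ and $G\subset[n]$ with $|G^c|\le n/d^2$. If $|((M-z\,\Id)y)_i|\le4d$ for every $i\in G$, then
\begin{equation}\label{e:entropy}
\frac1n\sum_{i\in G}\ln\Big(\frac1{d\,Z(y,f)}\sum_{j\in N(i)}f(y_j)\Big)\le H(y)+\frac1d.
\end{equation}
\end{prop}

\begin{proof}
First fix $y,f,z,G$, where $nf$ is integer-valued, $nz\in\Z^2$ and $|z|\le d$. For an array $\xi\in\Lambda^{n\times d}$ put
$$
W(\xi)=\prod_{i\in G}\frac{f(\xi_{i1})+\dots+f(\xi_{id})}{d\,Z(y,f)}\,
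\one\{|\xi_{i1}+\dots+\xi_{id}-zy_i|\le5d\}.
$$
If the entries of $\xi$ are independent with law $\mu_y$, then the factors are independent and have mean at most one, so $\Exp W(\xi)\le1$. Conditioned on having empirical distribution $\mu_y$, the array $\xi$ has the law of $(y_{J_{ik}})$, because both are uniform arrangements of the same multiset. Let $W_M$ be the value of $W$ on an array whose $i$-th row lists $y_j$, $j\in N(i)$. The order within rows is irrelevant. By \eqref{e:mode} and \eqref{e:simple}, $\Exp W_M\le e^{d^2}(nd+1)^{|\Lambda|}$, and Markov's inequality gives
$$
\Prob\{W_M>e^{nH(y)+n/d-1}\}\le e^{d^2+1}(nd+1)^{|\Lambda|}e^{-nH(y)-n/d}.
$$
There are at most $n^{2|\Lambda|}$ choices of $f$, at most $n^3$ choices of $z$, and at most $(ed^2)^{n/d^2}\le e^{n/(2d)}$ choices of $G$. Sum over these, and over $y$ by means of \eqref{e:types}. We find that $W_M\le e^{nH(y)+n/d-1}$ for all choices, except with probability
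$$
\exp\big(-n/(2d)+d^2+O(n^{1/5}\ln n)\big)\le n^{-6}.
$$

For general $z$ and $f$, round $z$ to a nearest point of $\Z^2/n$ and round $f$ up to multiples of $1/n$. Each $zy_i$ moves by at most one, so all indicators in $W_M$ equal one. The values of $f$ do not decrease, and $Z(y,f)$ grows by a factor of at most $1+1/n$. Hence the left side of \eqref{e:entropy} is at most $(1+\ln W_M)/n\le H(y)+1/d$.
\end{proof}

\section{Steep and almost constant vectors}\label{s:steep}

The randomness of $M$ is no longer needed. In this section and the next, $M$ is a fixed matrix with the properties in Lemmas~\ref{l:unique} and~\ref{l:inside} and Proposition~\ref{p:entropy}. We also fix $z$, $K$ and an integer $q$ with
\begin{equation}\label{e:param}
|z|\le d/2,\qquad|K^c|\le n/d^3,\qquad\max(1,4|K^c|/d)\le q\le n_1,
\end{equation}
and a vector $x\in\C^n$ with
\begin{equation}\label{e:null}
x_q^*>0,\qquad\eta:=\|(M-z\,\Id)^Kx\|_2\le n^{1/4}(q/n)^3x_q^*.
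\end{equation}

\subsection{The largest coordinates}

\begin{lemma}\label{l:decay}
We have $x^*_{n_1}>0$ and $\eta\le n^{1/4}x^*_{n_1}$. Moreover,
$$
x_k^*\le d^{-3}(n/k)^3x^*_{n_1}\qquad\text{whenever }\max(1,4|K^c|/d)\le k\le n_1.
$$
\end{lemma}

\begin{proof}
Put $u=\max(x^*_{n_1},n^{-1/4}\eta)$ and $p=\lceil(3d)^{1/3}\rceil\le2d^{1/3}$. For $k$ in the stated range let $t=\min(pk,n_1)$. Let $S\subset T$ index the $k$ and the $t$ coordinates of largest modulus. The columns $S$ contain $dk$ ones. By Lemma~\ref{l:unique}, at least
$$
dk-d^{3/5}t-t-|K^c|\ge dk-4d^{14/15}k-dk/4\ge k
$$
rows $i\in K\setminus T$ are such that $N(i)\cap T$ is a single element of $S$. One of these rows has $|((M-z\,\Id)x)_i|\le\eta/\sqrt k$. Since $\eta\le\sqrt{n_1}\,u$, this row gives
$$
x_k^*\le(d-1+|z|)x_t^*+\eta/\sqrt k\le2d\,x_t^*+(n_1/k)^3u.
$$
Downward induction on $k$ now shows that $x_k^*\le3d(n_1/k)^3u$. Indeed, it suffices to know that $x_t^*\le(n_1/k)^3u$. This is clear if $t=n_1$. Otherwise $t=pk$, and it follows from the induction hypothesis and $p^3\ge3d$.

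As $3d\,n_1^3\le d^{-3}n^3$, we obtain $x_k^*\le d^{-3}(n/k)^3u$. Taking $k=q$ and using \eqref{e:null}, we see that $u>0$ and $n^{-1/4}\eta\le d^{-3}u<u$. Therefore $u=x^*_{n_1}$.
\end{proof}

We normalize $x$ so that $x^*_{n_1}=1$. Then $\eta\le n^{1/4}$.

\subsection{Truncation and rounding}

\begin{lemma}\label{l:trunc}
Let $\max(|K^c|/n,n^{-1/100})\le\eps\le d^{-3}$. Obtain $v$ from $x$ by replacing all coordinates of modulus greater than $\eps^{-3}$ with zero. Then at most $\eps n$ coordinates are changed, and there is a set $G$ with $|G^c|\le7\eps n$ such that
$$
|((M-z\,\Id)v)_i|\le n^{-1/10}\qquad\text{for all }i\in G.
$$
If $s\ge n^{-1/20}$ and $y\in(\Z^2)^n$ satisfy $\|y-v/s\|_\infty\le2$, then $y\in\Lambda^n$, inequality \eqref{e:entropy} holds for every $f:\Lambda\to[1,n]$, and $\tau_y(10d)\ge\tau_v(11ds)$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:decay} with $k=\lceil4\eps n/d\rceil$ gives $x_k^*\le\eps^{-3}$. So at most $4\eps n/d$ coordinates are changed, and they affect at most $(d+1)4\eps n/d\le5\eps n$ coordinates of $(M-z\,\Id)x$. To form $G$, discard these rows, the rows in $K^c$, and the rows $i\in K$ with $|((M-z\,\Id)x)_i|>n^{-1/10}$. There are at most $\eta^2n^{1/5}\le n^{7/10}\le\eps n$ rows of the last kind.

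For $y$ as stated, $\|y\|_\infty\le n^{3/100+1/20}+2\le n^{1/10}$. Also $|G^c|\le n/d^2$, and on $G$ we have $|((M-z\,\Id)y)_i|\le1+2(d+|z|)\le4d$. Thus Proposition~\ref{p:entropy} applies. Finally, $|y_j-\lambda|\le10d$ implies $|v_j-s\lambda|\le11ds$.
\end{proof}

\subsection{Almost constant vectors}

\begin{prop}\label{p:spread}
We have $\tau_x(d^{-3})\ge1/400$. In particular, $x^*_{\lfloor n/400\rfloor}\ge d^{-3}$.
\end{prop}

\begin{proof}
Take $v$ and $G$ from Lemma~\ref{l:trunc} with $\eps=d^{-3}$. We first show that
\begin{equation}\label{e:start}
\tau_v(1/5)\ge d^{-3/2}/2.
\end{equation}
Otherwise a disc of radius $1/5$, with center $\lambda$ say, misses fewer than $nd^{-3/2}/2$ coordinates of $v$. At least $n_1-\eps n\ge nd^{-3/2}/2$ coordinates of $v$ have modulus at least one, so $|\lambda|\ge4/5$. Since $(d+1)nd^{-3/2}/2<|G|$, there is $i\in G$ such that the disc contains $v_j$ for all $j\in N(i)\cup\{i\}$. Then
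$$
|((M-z\,\Id)v)_i|\ge|d-z||\lambda|-(d+|z|)/5\ge d/10,
$$
which is impossible for $i\in G$.

Next let $d^{-3}\le s\le1$. Choose $\lambda$ attaining the minimum in $\tau_v(s)$, and let $a_0$ be a lattice point nearest to $\lambda/s$. Put $y_j=a_0$ if $|v_j-\lambda|\le s$, and otherwise let $y_j$ be a lattice point nearest to $v_j/s$. Then $\|y-v/s\|_\infty\le2$. Since $\|y\|_\infty\le d^{12}+2$, the coordinates of $y$ take at most $d^{25}$ values. Apply \eqref{e:gibbs} with $\nu(a_0)=1-1/d$ and with $\nu=d^{-26}$ on the other values. This gives
$$
H(y)\le26\,\tau_v(s)\ln d+2/d.
$$
By Lemmas~\ref{l:LO} and~\ref{l:trunc}, $Z(y,1)\le(1+d\tau_v(11ds)/2)^{-1/2}$. As $|G|\ge n/2$, inequality \eqref{e:entropy} with $f=1$ yields
\begin{equation}\label{e:boot}
\frac14\ln\Big(1+\frac d2\,\tau_v(11ds)\Big)\le26\,\tau_v(s)\ln d+\frac3d.
\end{equation}

We use this twice. For $s=1/(55d)$, the left side is at least $d^{-1/2}/20$ by \eqref{e:start}, whence $\tau_v(1/(55d))\ge2d^{-2/3}$. For $s=1/(605d^2)$, the left side is therefore at least $(\ln d)/12$, whence $\tau_v(1/(605d^2))\ge1/320$. Thus $\tau_x(d^{-3})\ge1/320-\eps\ge1/400$. The last assertion follows by considering the disc centered at zero.
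\end{proof}

\section{Level sets of gradual vectors}

We keep the assumptions of Section~\ref{s:steep} and the normalization $x^*_{n_1}=1$. When $K=[n]$, the quantity $e^{-n/|K^c|}$ is read as zero.

\begin{prop}\label{p:levels}
If $\max(n^{-1/100},e^{-n/|K^c|})\le\rho<1$, then every disc of radius $\rho$ contains at most $1200\,n\ln d/\ln(1/\rho)$ coordinates of $x$.
\end{prop}

Put $\ell=\ln(1/\rho)$. We may assume that $\ell\ge100\ln d$, since otherwise the bound exceeds $n$. Set
$$
m=\lfloor\ell/\ln d\rfloor,\qquad\eps=\min(d^{-3},1/\ell).
$$
By the assumption on $\rho$, this $\eps$ is allowed in Lemma~\ref{l:trunc}. Let $v$ and $G$ be given by that lemma, and note that $\|v\|_\infty\le\max(d^9,\ell^3)\le e^\ell$.

The grid $d^{-k}\Z^2$ divides $\C$ into translates of $[0,d^{-k})^2$, which we call $k$-squares. Let $p_k(j)$ be the proportion of coordinates of $v$ in the $k$-square containing $v_j$, and define
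$$
H_k=\frac1n\sum_{j=1}^n\ln\frac1{p_k(j)},\qquad
h_k(j)=\min\Big(\ln\frac1{p_k(j)},\,5\ell\Big),\qquad
\bar h_k=\frac1n\sum_{j=1}^nh_k(j).
$$
So $H_k$ is the entropy of the $k$-square containing a random coordinate. For $0\le k\le m$,
\begin{equation}\label{e:H}
H_{k+1}\le H_k+2\ln d\qquad\text{and}\qquad H_k\le\bar h_k+1.
\end{equation}
The first inequality holds because each $k$-square consists of $d^2$ squares of the next grid. For the second, average the bound $\ln(1/p_k(j))-h_k(j)\le e^{-5\ell}/p_k(j)$ over $j$. The average of $1/p_k(j)$ is the number of occupied $k$-squares, which is at most $(2e^{2\ell}+2)^2\le e^{5\ell}$.

\subsection{The choice of the weight}

We use the weight $e^{h_k}$, multiplied by $\sqrt d$ on most coordinates. Anti-concentration pays for the extra factor, much as in Kesten's refinement \cite{Kesten} of the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{l:weight}
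For each $4\le k\le m$ there is a set $B\subset[n]$ with $|B|\ge0.99n$ such that
\begin{equation}\label{e:weight}
\frac1n\sum_{i=1}^n\ln\Big(\frac1d\sum_{j\in N(i)}e^{h_k(j)}\,d^{\one_B(j)/2}\Big)\le H_{k+1}+60.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=d^{-k-1}\ge\rho/d\ge n^{-1/20}$. Obtain $y$ from $v/s$ by rounding down all real and imaginary parts. Then $H(y)=H_{k+1}$. By Lemma~\ref{l:trunc} and Proposition~\ref{p:spread},
$$
\tau_y(10d)\ge\tau_x(11d^{-k})-\eps\ge1/500.
$$
Let $R$ be the largest of the numbers $10d,20d,40d,\dots$ for which $\tau_y(R)\ge1/500$. Then some disc $D$ of radius $2R$ contains at least $0.99n$ coordinates of $y$. Put $B=\{j:y_j\in D\}$.

Call the translates of $[0,d)^2$ by $d\Z^2$ \emph{blocks}, and let $Q(a)$ be the block containing $a$. Then $\mu_y(Q(y_j))=p_k(j)$. With the convention $1/0=\infty$, define
$$
f(a)=d^{\one_D(a)/2}\min\Big(\frac1{\mu_y(Q(a))},\,e^{5\ell}\Big).
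$$
We have $1\le f\le e^{6\ell}\le n$, and the terms of the inner sum in \eqref{e:weight} are the numbers $f(y_j)$.

To bound $Z(y,f)$, fix $w$ and condition on $Y_2,\dots,Y_d$. The indicator in the definition of $Z$ confines $Y_1$ to a disc $D'$ of radius $5d$, which meets at most $121$ blocks. Each block contributes at most $\sqrt d$ to the conditional expectation, and at most one if $D'\cap D=\emptyset$. The discs $D'$ and $D$ meet only when $Y_2+\dots+Y_d$ lies in a certain fixed disc of radius $3R$. Cover that disc by $169$ discs of radius $R/2$. By Lemma~\ref{l:LO}, the sum falls in each of them with probability at most $(1+(d-1)/1000)^{-1/2}\le32/\sqrt d$. Hence
$$
Z(y,f)\le121\,(1+169\cdot32)\le e^{14}.
$$
By \eqref{e:entropy}, the rows in $G$ contribute at most $H_{k+1}+15$ to the left side of \eqref{e:weight}. The other rows contribute at most $7\eps\cdot6\ell\le42$.
\end{proof}

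\subsection{Proof of Proposition~\ref{p:levels}}

First bound each arithmetic mean in \eqref{e:weight} below by the geometric mean. Every $j$ belongs to exactly $d$ of the sets $N(i)$, so
$$
\bar h_k+0.49\ln d\le H_{k+1}+60.
$$
With \eqref{e:H}, this gives $H_{k+1}\ge H_k+\frac13\ln d$ for $4\le k\le m$. Since $H_4\ge0$,
\begin{equation}\label{e:mean}
\bar h_m\ge H_m-1\ge\tfrac13(m-4)\ln d-1\ge\ell/4.
\end{equation}

Now take $k=m$ in \eqref{e:weight}, drop the factors $d^{\one_B(j)/2}$, and keep only the largest term of each inner sum. Using \eqref{e:H} again, we get
\begin{equation}\label{e:max}
\frac1n\sum_{i=1}^n\max_{j\in N(i)}h_m(j)\le H_{m+1}+60+\ln d\le\bar h_m+4\ln d.
\end{equation}
For $t\ge0$ let $T_t=\{j:h_m(j)\le t\}$ and $U_t=\{i:N(i)\subset T_t\}$. The sum of the maxima equals $\int_0^\infty(n-|U_t|)\,dt$, while $n\bar h_m=\int_0^\infty(n-|T_t|)\,dt$. So \eqref{e:max} says that
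\begin{equation}\label{e:layer}
\int_0^\infty\big(|T_t|-|U_t|\big)\,dt\le4n\ln d.
\end{equation}
The integrand is non-negative, because the $d|U_t|$ ones in the rows $U_t$ all lie in the columns $T_t$. Also, \eqref{e:mean} and $h_m\le5\ell$ show that $h_m(j)>\ell/8$ for at least $n/40$ indices $j$.

Let $\beta=\max_jp_m(j)$. If $\beta\ge e^{-\ell/16}$, then
$$
\sqrt n\le\beta n\le|T_t|\le39n/40\qquad\text{for }\ell/16\le t\le\ell/8.
$$
For these $t$, Lemma~\ref{l:inside} gives $|T_t|-|U_t|\ge\beta n/2$. Then \eqref{e:layer} yields $\beta\le128\ln d/\ell$. The same bound holds if $\beta<e^{-\ell/16}$, since $e^{-\ell/16}\le16/\ell$.

A disc of radius $\rho\le d^{-m}$ meets at most nine $m$-squares, and $x$ differs from $v$ in at most $n/\ell$ coordinates. Such a disc therefore contains at most $9\beta n+n/\ell\le1200\,n\ln d/\ell$ coordinates of $x$. \qed

\section{Proof of Theorem~\ref{t:main}}

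We first collect what has been proved.

\begin{theor}[Structural theorem, general form]\label{t:general}
Let $C\le d\le n^{1/300}$, where $C$ is a large universal constant, and let $n_1=\lceil n/d^{3/2}\rceil$. With probability at least $1-n^{-5}$, the following holds simultaneously for all $z,K,q$ satisfying \eqref{e:param} and all $x\in\C^n$ satisfying \eqref{e:null}.
\begin{itemize}
\item[(a)] $x_i^*\le(n/i)^3x^*_{\lfloor n/400\rfloor}$ for $q\le i\le n_1$, and $x_i^*\le d^3x^*_{\lfloor n/400\rfloor}$ for $n_1\le i\le n$.
\item[(b)] For all $\lambda\in\C$ and $\max(n^{-1/100},e^{-n/|K^c|})\le\rho<1$,
$$
\big|\{i\le n:\,|x_i-\lambda|\le\rho\,x^*_{n_1}\}\big|\le\frac{1200\,n\ln d}{\ln(1/\rho)}.
$$
\end{itemize}
\end{theor}

\begin{proof}
The conclusions of Lemmas~\ref{l:unique} and~\ref{l:inside} and Proposition~\ref{p:entropy} hold together with probability at least $1-3n^{-6}$. On this event, (a) follows from Lemma~\ref{l:decay} and Proposition~\ref{p:spread}, and (b) is Proposition~\ref{p:levels}.
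\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $c=1/100$, $c'=1/400$ and $C$ large, and put $L=|K^c|$. Then $d\le n^{1/300}$ and $|z|\le d/2$. After rounding, $q$ satisfies $\max(1,L/(2\sqrt d))\le q\le\max(1,L)$. Hence \eqref{e:param} holds and $L\le dq$.

Let $x$ be a unit vector with $\|(M-z\,\Id)^Kx\|_2\le L^3n^{-6}$ which is not very steep. Then $x_i^*\le0.9(n/i)^3x_q^*$ for $i\le q$, which gives the first required bound. It also gives
$$
1=\|x\|_2^2\le\Big(0.81\,n^6\sum_{i\ge1}i^{-6}+n\Big)(x_q^*)^2\le n^6(x_q^*)^2.
$$
Thus $x_q^*\ge n^{-3}$, and
$$
L^3n^{-6}\le d^3(q/n)^3x_q^*\le n^{1/4}(q/n)^3x_q^*.
$$
So \eqref{e:null} holds and Theorem~\ref{t:general} applies. Part (a) gives the required bound for $q\le i\le\lfloor c'n\rfloor$. The number $\rho$ of Theorem~\ref{t:main} is allowed in part (b), because $n^{-1/100}\le\rho<1$ and $\ln(1/\rho)\le n/(1+L)$. Since $x^*_{\lfloor c'n\rfloor}\le x^*_{n_1}$, part (b) gives the bound on level sets.
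\end{proof}

\begin{rem}
The general theorem at the end of \cite{LLTTY} allows any $L$ with $\max(1,|K^c|)\le L\le n/d^3$ in the tolerance $L^3n^{-6}$, and any $\rho$ down to $\max(n^{-c},e^{-cn/|K^c|})$. There the role of $q$ is played by an integer between $20L/d$ and $n_1$, and the normalizing index lies between $n_1$ and $n/400$. The verification of \eqref{e:null} above applies unchanged, so Theorem~\ref{t:general} implies that version too.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:eig}]
Apply Theorem~\ref{t:general} with $K=[n]$, $q=1$, $\rho=n^{-1/100}$, and with $z$ equal to the eigenvalue.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
\'A. Backhausz and B. Szegedy, On the almost eigenvectors of random regular graphs, \emph{Ann. Probab.} 47 (2019), 1677--1725.

\bibitem{Cook}
N. A. Cook, On the singularity of adjacency matrices for random regular digraphs, \emph{Probab. Theory Related Fields} 167 (2017), 143--200.

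\bibitem{CT}
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{HH}
Y. He and J. Huang, The oriented Kesten--McKay law for random regular digraphs, arXiv:2609.05297 (2026).

\bibitem{Huang}
J. Huang, Invertibility of adjacency matrices for random $d$-regular graphs, \emph{Duke Math. J.} 170 (2021), 3977--4032.

\bibitem{Katona}
G. Katona, On a conjecture of Erd\H{o}s and a stronger form of Sperner's theorem, \emph{Studia Sci. Math. Hungar.} 1 (1966), 59--63.

\bibitem{Kesten}
H. Kesten, A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions, \emph{Math. Scand.} 25 (1969), 133--144.

\bibitem{Kleitman}
D. J. Kleitman, On a lemma of Littlewood and Offord on the distribution of certain sums, \emph{Math. Z.} 90 (1965), 251--259.

\bibitem{LLTTY-adj}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, Adjacency matrices of random digraphs: singularity and anti-concentration, \emph{J. Math. Anal. Appl.} 445 (2017), 1447--1491.

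\bibitem{LLTTY-ssv}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, The smallest singular value of a shifted $d$-regular random square matrix, \emph{Probab. Theory Related Fields} 173 (2019), 1301--1347.

\bibitem{LLTTY}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, Structure of eigenvectors of random regular digraphs, \emph{Trans. Amer. Math. Soc.} 371 (2019), 8097--8172; arXiv:1801.05575.

\bibitem{LLTTY-circ}
A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, Circular law for sparse random regular digraphs, \emph{J. Eur. Math. Soc.} 23 (2021), 467--501; arXiv:1801.05576.

\bibitem{McKay}
B. D. McKay, Asymptotics for 0-1 matrices with prescribed line sums, in: \emph{Enumeration and Design}, Academic Press, 1984, 225--238.

\bibitem{Meszaros}
A. M\'esz\'aros, The distribution of sandpile groups of random regular graphs, \emph{Trans. Amer. Math. Soc.} 373 (2020), 6529--6594.

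\end{thebibliography}

\end{document}
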